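# A short proof of Barvinok's zero-free region in an external field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barvinok proved that $\mathbf E\,e^F\neq0$ on the $p$-biased Boolean cube when $F$ is a sum of complex Lipschitz functions of at most $r$ coordinates each, every coordinate has total influence at most $1/(10\sqrt{rp})$, and $rp\ge12$. He proved a second theorem for $rp<1$. We prove both, with better constants, by one short induction on the dimension and an inequality for two complex numbers. No concentration of measure is used. The proof also covers the range $1\le rp<12$, and two explicit examples show that the resulting bound is optimal up to an absolute constant for all $r$ and $p$.

## 1. Known results and what is new

Let $0<p\le 1/2$ and $q=1-p$. The coordinates of $x\in\{0,1\}^n$ are independent, and each equals $1$ with probability $p$. A function $\phi:\{0,1\}^n\to\mathbb C$ is *$L$-Lipschitz* if changing one coordinate changes its value by at most $L$ in modulus. We write $\|g\|=\max_x|g(x)|$, and $\mathbf i$ is the imaginary unit.

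Let $r\ge1$ and $\lambda>0$. Call $F:\{0,1\}^n\to\mathbb C$ **$(r,\lambda)$-admissible** if $F=\phi_1+\dots+\phi_m$, where $\phi_i$ is $L_i$-Lipschitz and depends only on the coordinates in a set $J_i$, and

$$|J_i|\le r\quad\text{for all } i,\qquad\qquad \sum_{i:\,j\in J_i}L_i\le\lambda\quad\text{for all } j.$$

The sets $J_i$ need not be minimal. Increasing $\lambda$ enlarges the class of admissible functions.

The best previous result that I know on the dependence on $p$ is the following.

**Theorem (Barvinok [3, Theorems 1.2 and 1.3]).** *If $F$ is $(r,\lambda)$-admissible, then $\mathbf E\,e^F\ne0$ in each of these cases:*

- (A) $rp\ge12$ and $\lambda=\dfrac1{10\sqrt{rp}}$;
- (B) $rp<1$ and $\lambda=\dfrac1{30}\ln\dfrac1{rp}$.

In [3], case (B) is written as $\lambda=L/5$ and $p=e^{-6L}/r$ with $L>0$. I know of no proof of this theorem other than the one in [3].

Earlier, Barvinok obtained zero-free regions of order $r^{-1/2}$ for polynomials of degree $r$ on the uniform cube [1], and for sums of Lipschitz functions on arbitrary product spaces [2]. In [2] he also showed that this order is optimal for the uniform measure. Those bounds do not improve as $p$ decreases.

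We prove the following.

**Theorem 1.** *If $F$ is $(r,\lambda)$-admissible and*

$$rpq\,\lambda^2e^{2\lambda}\le\frac3{16},\tag{1}$$

*then $|\mathbf E\,e^F|\ge 2^{-n/r}\,\mathbf E\,|e^F|>0$.*

This contains (A) and (B), with better constants.

- If $rp\ge2$ and $\lambda=\dfrac1{3\sqrt{rp}}$, then $2\lambda<1/2$. The left side of (1) is at most $\sqrt e/9<3/16$.
- If $rp<1$ and $\lambda=\dfrac14\ln\dfrac1{rp}$, then $rp=e^{-4\lambda}$. The left side of (1) is at most $(\lambda e^{-\lambda})^2\le e^{-2}<3/16$.

The main contribution is the proof. It is entirely contained in Section 2 and uses only elementary calculus. Section 3 compares it with earlier arguments and credits the ideas taken from them. Section 4, which the proof does not need, shows that the bound is optimal up to a constant.

## 2. The proof

Fix $s>0$ such that $\varepsilon:=pq\,s^2e^s<1$, and put $\kappa=(1-\varepsilon)^{-1/2}>1$. At the end we will take $s=2\lambda$.

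**Lemma 2.** *If $w\in\mathbb C$ and $|w|\le s$, then $q+p|e^w|\le\kappa\,|q+pe^w|$.*

*Proof.* Write $w=u+\mathbf i\theta$ and $A=q+pe^u$. Then $A^2\ge\min(1,e^{2u})=e^{u-|u|}\ge e^{u-s}$, so

$$A^2-|q+pe^w|^2=2pq\,e^u(1-\cos\theta)\le pq\,s^2e^u\le\varepsilon A^2.\qquad\square$$

**Proposition 3.** *Suppose that $\kappa^r\lambda\le s$. Let $F$ be $(r,\lambda)$-admissible, and let $g:\{0,1\}^n\to\mathbb C$ depend only on the coordinates in a set $S$. Then*

$$\bigl|\mathbf E\,(g\,e^F)\bigr|\le\kappa^{|S|}\,\|g\|\,\bigl|\mathbf E\,e^F\bigr|.\tag{2}$$

*In particular, taking $g=|e^F|/e^F$ and $S=\{1,\dots,n\}$,*

$$\bigl|\mathbf E\,e^F\bigr|\ge\kappa^{-n}\,\mathbf E\,|e^F|>0.\tag{3}$$

*Proof.* We use induction on $n\ge 0$. If $S$ is empty, then $g$ is constant and (2) is an equality. This covers $n=0$. Otherwise, relabel the coordinates so that $n\in S$.

For a function $h$ on $\{0,1\}^n$ and $0\le t\le1$, define a function on $\{0,1\}^{n-1}$ by

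$$h_t(y)=(1-t)\,h(y,0)+t\,h(y,1).$$

A convex combination of $L_i$-Lipschitz functions is $L_i$-Lipschitz. Hence $F_t=\sum_i(\phi_i)_t$ is $(r,\lambda)$-admissible, with the same constants $L_i$ and the sets $J_i\setminus\{n\}$. By induction, (2) and therefore (3) hold for $F_t$. In particular,

$$Z(t):=\mathbf E\,e^{F_t}\ne0\qquad(0\le t\le1).$$

Put $d_i(y)=\phi_i(y,1)-\phi_i(y,0)$. This function depends on at most $r$ coordinates, satisfies $\|d_i\|\le L_i$, and vanishes unless $n\in J_i$. Applying (2) to $F_t$ and each $d_i$ gives

$$|Z'(t)|=\Bigl|\sum_{i:\,n\in J_i}\mathbf E\,(d_i\,e^{F_t})\Bigr|\le\kappa^r\lambda\,|Z(t)|\le s\,|Z(t)|.$$

Therefore $Z(1)=e^wZ(0)$, where $w=\int_0^1Z'(t)/Z(t)\,dt$ satisfies $|w|\le s$.

The functions $g_0$ and $g_1$ depend only on the coordinates in $S\setminus\{n\}$. Conditioning on $x_n$, then using the induction hypothesis, and then Lemma 2, we get

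$$\begin{aligned}
\bigl|\mathbf E\,(g\,e^F)\bigr|
&\le q\,\bigl|\mathbf E\,(g_0\,e^{F_0})\bigr|+p\,\bigl|\mathbf E\,(g_1\,e^{F_1})\bigr|\\
&\le\kappa^{|S|-1}\|g\|\,\bigl(q\,|Z(0)|+p\,|Z(1)|\bigr)\\
&\le\kappa^{|S|}\,\|g\|\,\bigl|q\,Z(0)+p\,Z(1)\bigr|
\;=\;\kappa^{|S|}\,\|g\|\,\bigl|\mathbf E\,e^F\bigr|.\qquad\square
\end{aligned}$$

*Proof of Theorem 1.* Take $s=2\lambda$. Condition (1) says that $r\varepsilon\le3/4$, so $\varepsilon<1$. By Bernoulli's inequality, $\kappa^{-2r}=(1-\varepsilon)^r\ge1-r\varepsilon\ge1/4$. Thus $\kappa^r\le2$ and $\kappa^r\lambda\le s$. Now (3) gives the theorem. $\square$

## 3. Comparison with earlier proofs

**The proof in [3]** has two stages.

1. It bounds $|\mathbf E\,e^f|/\mathbf E\,|e^f|$ from below for a Lipschitz function $f$ on a block of $r$ coordinates. This takes an extremal problem for a two-point Laplace transform, a martingale argument and two tail bounds. It then truncates $\operatorname{Im}f$ and applies the Cauchy–Schwarz inequality, with separate numerical estimates for (A) and (B).
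2. It runs an induction on the number $m$ of summands, integrating out all coordinates outside one block. To apply the first stage, it must construct a Lipschitz branch of the logarithm of the resulting function on $\{0,1\}^r$. For this the function is extended to the solid cube $[0,1]^r$.

Here Lemma 2 replaces the whole first stage. The induction compares only the two numbers $Z(0)$ and $Z(1)$, so no logarithms have to be matched across a cube. Cases (A) and (B) are never distinguished.

**Borrowed ideas.** Averaging one coordinate at a time, with a reverse triangle inequality at each step, is the scheme of [1] and [2]. Using such inequalities to bound a logarithmic derivative appears in [1, Lemma 4.4]. Linear interpolation between Lipschitz functions, to bound the complex logarithm of a ratio of partition functions, is used in [3, Section 4].

**What is different.** Barvinok remarks in [3, Section 1.4] that the method of [2] does not seem to lead to (A) and (B). That method keeps track only of the angle $\theta$ between $Z(0)$ and $Z(1)$, and loses a factor $\cos(\theta/2)$ per coordinate. If only the angle is known, this factor cannot be improved for any $p$, because it is attained when $q|Z(0)|=p|Z(1)|$.

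However, the bound on $Z'/Z$ also controls $|Z(1)/Z(0)|$ at no extra cost. Lemma 2 uses this to make the loss per coordinate proportional to $pq$, and that accounts for the whole effect of the external field. The other simplification is the choice of (2) as the only induction hypothesis. It gives both the non-vanishing and the derivative bound, and it lets us interpolate all the summands at once.

## 4. The bound is optimal up to a constant

In this section $r$ is a positive integer and $v=rpq$. Let $\lambda^*=\lambda^*(r,p)$ be the supremum of those $\lambda$ for which $\mathbf E\,e^F\neq0$ for all $n$ and all $(r,\lambda)$-admissible $F$.

**Theorem 4.** *For all integers $r\ge1$ and all $0<p\le1/2$,*

$$\frac13\ln\Bigl(1+\frac1{\sqrt v}\Bigr)\le\lambda^*\le4\ln\Bigl(1+\frac1{\sqrt v}\Bigr).\tag{4}$$

*Moreover, $\lambda^*=(1+o(1))\ln(1/v)$ as $v\to0$, uniformly in $r$.*

*Proof.* Put $a=1/\sqrt v$.

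*Lower bound.* Comparing power series gives $\lambda e^\lambda\le(e^{3\lambda}-1)/3$. For $\lambda=\frac13\ln(1+a)$ this reads $\lambda e^\lambda\le a/3$. Hence $v\lambda^2e^{2\lambda}\le1/9$, and Theorem 1 applies.

*Upper bound for $v\ge1/4$.* On $\{0,1\}^r$ put

$$T=\frac{x_1+\dots+x_r-rp}{\sqrt v},\qquad F=2\ln(1+\mathbf iT),$$

with the principal branch of the logarithm. Since $\mathbf E\,T=0$ and $\mathbf E\,T^2=1$,

$$\mathbf E\,e^F=\mathbf E\,(1+\mathbf iT)^2=0.$$

On the real line, the derivative of $t\mapsto2\ln(1+\mathbf it)$ has modulus at most $2$. So $F$ is $2a$-Lipschitz, and it is $(r,2a)$-admissible with $m=1$. Thus $\lambda^*\le2a$. Here $a\le2$, so concavity gives $\ln(1+a)\ge\frac a2\ln3\ge\frac a2$. The upper bound in (4) follows.

*Upper bound for $v\le1/4$.* Put $R=q^r/(1-q^r)$. Since $rp\le2v\le1/2$, we have $q^r\ge1-rp\ge1/2$. Also $q^{-r}\ge(1+p)^r\ge1+v$. Hence $1\le R\le1/v$.

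On $\{0,1\}^r$ let $F(0)=0$, and let $F(x)=\ln R+\mathbf i\pi$ for $x\ne0$. Then

$$\mathbf E\,e^F=q^r-(1-q^r)R=0.$$

The function $F$ is $|\ln R+\mathbf i\pi|$-Lipschitz, so

$$\lambda^*\le\sqrt{\ln^2(1/v)+\pi^2}.\tag{5}$$

We have $\ln(1/v)\le2\ln(1+a)$. Since $a\ge2$, we also have $\pi<3\ln3\le3\ln(1+a)$. Therefore $\lambda^*\le\sqrt{13}\,\ln(1+a)$, which completes the proof of (4).

*The limit $v\to0$.* Let $\ell=\ln(1/v)$ be large, and take $s=\ell-3\ln\ell$ in Section 2. Then $r\varepsilon=vs^2e^s\le1/\ell$. Proposition 3 applies with $\lambda=s\kappa^{-r}$, so by Bernoulli's inequality

$$\lambda^*\ge s(1-\varepsilon)^{r/2}\ge(\ell-3\ln\ell)\sqrt{1-1/\ell}=(1-o(1))\,\ell.$$

The matching upper bound is (5). $\square$

Since $\ln(1/v)=\ln\frac1{rp}+O(1)$, the constant $1/30$ in (B) can be replaced by $1-o(1)$ as $rp\to0$, and the constant $1$ is best possible.
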